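\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Stationary solutions beyond the duality mapping in three-dimensional nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
{\bf Abstract:} A duality mapping followed by a boost produces stationary magnetic solutions of three-dimensional gravity coupled to nonlinear electrodynamics. All of them are locally static and circularly symmetric. We prove that, for a negative cosmological constant and every Lagrangian with a smooth Maxwell limit, further stationary solutions branch off from the regular weak-field ones. They are nonsingular and have the same circularly symmetric boundary data, but their metric has exactly one Killing vector, which is timelike everywhere. The number of branches grows at least like $e^{1/(2q^2)}$ as the magnetic charge $q$ tends to zero.
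\end{abstract}
\maketitle

\section{Introduction}

Three-dimensional Einstein-Maxwell gravity with $\Lambda=-1$ has the static magnetic solution~\cite{Clement,HW}
\begin{equation}\label{static}
ds^2=-r^2dt^2+\frac{dr^2}{f(r)}+f(r)\,d\theta^2 ,
\end{equation}
with $f=r^2-M+2q^2\ln r$ and magnetic field $B=q/r$. It is the image of the charged BTZ black hole~\cite{BTZ} under $t\to i\theta$, $\theta\to it$, $q_e\to iq$~\cite{CS}. For suitable $M$ it has a regular center, and we then call it a soliton.

Cataldo~\cite{Cataldo} extended this mapping to any nonlinear Lagrangian $L(F)$. He also obtained stationary magnetic solutions by a boost, as had been done for Maxwell theory in~\cite{DL}. These spacetimes have two commuting Killing vectors. The same symmetry is assumed in the later systematic studies of stationary~\cite{Garcia,CB} and static~\cite{Cataldo26} solutions. This leaves open whether a regular stationary solution with circularly symmetric boundary data must be one of those given by the mapping.

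Less symmetric solutions are known in other settings. The three-dimensional boson stars of~\cite{SCM} have one symmetry, but their metric has two. The hairy black hole of~\cite{IIM} has one Killing vector and is constructed perturbatively. The strictly stationary solutions of~\cite{CDK} are rigorous, and their asymmetry is imposed through the boundary data. Closest in spirit is the work of Delay~\cite{Delay}, who obtains by bifurcation Riemannian Einstein metrics which break a symmetry of their conformal infinity.

We show that the mapping does not give all regular stationary solutions, even in Maxwell theory.

\medskip
\noindent{\bf Theorem.} {\it Let $\Lambda=-1$, and let $L=-F/4\pi+O(F^2)$ be smooth for small $F\ge0$. There are $q_1,C>0$, depending only on $L$, with the following property. For $0<q<q_1$ and every integer
\[
2\le k\le C^{-1}e^{1/(2q^2)},
\]
a curve $g_\epsilon$ of solutions of the full field equations passes through the weak-field soliton of charge $q$ at $\epsilon=0$. For small $\epsilon\neq0$:

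(a) $g_\epsilon$ is smooth and geodesically complete, and has a global time function;

(b) it has the same conformal boundary and the same asymptotic magnetic field as the soliton;

(c) it has exactly one Killing vector up to scale, which is timelike everywhere and not hypersurface orthogonal;

(d) this vector equals $\partial_t+\Omega\,\partial_\theta$ at infinity, and $\Omega\to\Omega_k$ as $\epsilon\to0$, where $q^2-Cq^4\le k^2(1-\Omega_k^2)\le3q^2$.

\noindent The solutions have $k$-fold rotational symmetry, and different $k$ give nonisometric spacetimes. In Maxwell theory, where solitons exist only for $q^2\le1/4$, a curve satisfying (a)--(c) exists for every $0<q^2\le0.24$.}
\medskip

The precise meaning of (b) is given in Sec.~II. That section also reduces the rotating perturbations of a soliton to one Sturm-Liouville equation and shows that some of its modes rotate more slowly than light. In Sec.~III these modes are continued to nonlinear solutions, following the method of Crandall and Rabinowitz~\cite{CR}. Sec.~IV establishes the geometric properties and completes the proof.

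\section{Static magnetic solutions and their rotating modes}

We use the conventions of~\cite{Cataldo}. Thus $F=\frac14F_{ab}F^{ab}$, the two-form $F_{ab}$ is closed, and
\[
G_{ab}-g_{ab}=8\pi\left(g_{ab}L-F_{ac}F_b{}^cL_{,F}\right),\qquad \nabla_a(L_{,F}F^{ab})=0 .
\]
All our solutions have $F>0$. The dual of $F_{ab}$ is then $Bu$, with $B=\sqrt{2F}$ and $u$ a unit timelike one-form. Put
\[
H=-4\pi BL_{,F},\qquad \rho=-1-8\pi L,\qquad p=2BH-\rho,\qquad c^2=\frac{d\ln H}{d\ln B}.
\]
We work on an interval $0\le B<B_1$ on which $L$ is smooth and $dH/dB>0$. The Maxwell limit guarantees that such an interval exists. Since $dp=2B\,dH$, we have $p\ge1$. The field equations take the familiar form of an irrotational fluid with sound speed $c$:
\begin{equation}\label{fluid}
G=(\rho+p)\,u\otimes u+p\,g,\qquad {\rm div}(Bu)=0,\qquad d(Hu)=0 .
\end{equation}

We solve the last equation by $Hu=-q\,dt$, where the constant $q>0$ fixes the unit of $t$. With $\alpha=q/H$ and $\sigma=\alpha^2(\rho+p)=2q^2B/H$, the system becomes
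\begin{equation}\label{scalar}
G=p\,g+\sigma\,dt\otimes dt,\qquad {\rm div}(\sigma\nabla t)=0,\qquad |dt|^2=-\alpha^{-2}.
\end{equation}
Here $p$ and $\sigma$ are smooth functions of $\alpha^{-2}$, equal to $1$ and $2q^2$ at $\alpha^{-2}=0$. With a prime for $d/d\alpha$,
\begin{equation}\label{thermo}
p'=-\frac{\sigma}{\alpha^3},\qquad \rho'=\frac{p'}{c^2},\qquad (\alpha p)'=-\rho,\qquad \Big(\ln\frac\sigma\alpha\Big)'=-\frac1{c^2\alpha}.
\end{equation}

For static solutions with $F>0$, circular symmetry need not be assumed. The mixed Einstein equations force $u$ to be parallel to the static Killing vector. The last equation of (\ref{fluid}) then makes the lapse a constant multiple of $\alpha$, and the spatial equations say that the Hessian of $\alpha$ is $p\alpha$ times the spatial metric. By Brinkmann's classical argument~\cite{Brinkmann}, the rotated gradient of $\alpha$ is a Killing vector. Taking $r=\alpha$ as a coordinate gives (\ref{static}) with
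\begin{equation}\label{f}
f'=2rp=2r+16\pi r\,(L-B^2L_{,F}).
\end{equation}
These are the magnetic solutions of~\cite{Cataldo}.

The solution is a soliton if $\theta$ has period $2\pi$ and $r\ge r_0$, where
\begin{equation}\label{center}
f(r_0)=0,\qquad r_0\,p(r_0)=1 .
\end{equation}
Each central field $H_0$ gives one soliton, with $r_0=1/p$ and $q=H_0/p$, where $p$ is evaluated at $H_0$. The weak-field solitons are those with small $H_0$. They have $q\simeq H_0$ and $r_0=1-O(q^2)$.

We say that a solution of (\ref{scalar}) has the {\it boundary data of the soliton} if $g/\alpha^2$ extends continuously to a boundary cylinder and induces there $-dt^2+d\theta^2$, with $\theta$ of period $2\pi$. Since $Hu=-q\,dt$, this fixes both the conformal boundary and the leading term of the field. This is the meaning of (b).

\subsection{The master equation}

Consider any solution of (\ref{scalar}) with a Killing vector $\xi$ such that $\xi(t)=1$. On the slices $t={\rm const}$ let $D$ be the connection, $J$ the rotation by $\pi/2$, and $K=\nabla u$ the extrinsic curvature. Write
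\[
\xi=\alpha u+Y,\qquad Z=D\alpha+KY .
\]
Killing's equation says that $\nabla_u\xi=Z$ and that $\nabla_X\xi=(Z\cdot X)u+\nu JX$ for tangent vectors $X$, where $\nu$ is a function.

By (\ref{fluid}), planes tangent to the slices have sectional curvature $\rho$, while $R(X,u)u=pX$ and $R(X,\tilde X)u=0$. The definition of $\nu$, the identity $\nabla_X\nabla\xi=R(X,\xi)$ and the Codazzi equation therefore give
\begin{gather}
D_XY=-\alpha KX+\nu JX,\qquad D_XZ=p\alpha X+\nu JKX,\qquad D\nu=\rho JY-KJZ,\label{transport}\\
(D_XK)\tilde X=(D_{\tilde X}K)X.\label{codazzi}
\end{gather}
Since $\alpha\,u(\alpha)=-Y(\alpha)$, the equation ${\rm div}(Bu)=0$ reads
\begin{equation}\label{cont}
c^2\alpha^2\,{\rm tr}K=K(Y,Y)-Y\cdot Z .
\end{equation}
For a constant $\Omega$ define $S=Y-\Omega JZ$ and $\eta=\nu-\Omega\alpha p$. From (\ref{thermo}) and (\ref{transport}),
\begin{equation}\label{Seta}
D_XS=-(\alpha-\Omega\nu)KX+\eta JX,\qquad D\eta=\rho JS-K(JZ+\Omega\rho Y).
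\end{equation}

Now take a soliton, with $\xi=\partial_t+\Omega\partial_\theta$ and $\vartheta=\theta-\Omega t$. Put $R=\sqrt f$, $e_1=R\,\partial_r$ and $e_2=Je_1=R^{-1}\partial_\vartheta$. Then
\[
Z=Re_1,\qquad Y=\Omega Re_2,\qquad \nu=\Omega rp,\qquad D_{e_2}e_1=\frac{rp}{R}\,e_2 ,
\]
and $K$, $S$, $\eta$ all vanish.

Consider a smooth linearized solution which is invariant under $\xi$ and under $(t,\vartheta)\to(-t,-\vartheta)$, and has angular number $l\ge2$. Then $K_{11},K_{22},S\cdot e_1$ are proportional to $\sin l\vartheta$, with coefficients $K_1,K_2,S_1$. Likewise $K_{12},S\cdot e_2,\eta$ are proportional to $\cos l\vartheta$, with coefficients $K_3,S_2,\eta$. Let $T=K_1+K_2$, $A=r(1-\Omega^2p)$, $\omega=l\Omega$ and
\begin{equation}\label{wG}
w=r^2p-f,\qquad \Gamma=l^2-r^2p^2-\rho f .
\end{equation}
By (\ref{thermo})--(\ref{center}),
\begin{equation}\label{wGprime}
w'=-\frac\sigma r,\qquad \Gamma'=\frac{\sigma f}{c^2r^3},\qquad \Gamma(r_0)=l^2-1 .
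\end{equation}
Thus $\Gamma$ is positive and increasing, and it grows like $2q^2\ln r$.

The $e_2$ derivatives in (\ref{Seta}) give three algebraic relations,
\begin{equation}\label{alg}
lS_1-rpS_2=-R(AK_3+\eta),\qquad lS_2=rpS_1+ARK_2,\qquad l\eta=-\rho RS_1+f(1+\Omega^2\rho)K_2 .
\end{equation}
Eliminating $S_2$ and $\eta$, we get $\Gamma S_1=R[(w-\omega^2+\Omega^2\Gamma)K_2-lAK_3]$. Since $Y\cdot Z=S\cdot Z$, Eq.~(\ref{cont}) becomes
\begin{equation}\label{T1}
c^2r^2T=\Omega^2fK_2-RS_1=-\frac f\Gamma\left[(w-\omega^2)K_2-lAK_3\right].
\end{equation}
The two components of (\ref{codazzi}) are
\begin{equation}\label{cod2}
(fK_3)'=l(T-K_2),\qquad (fK_2)'=rpT-lK_3 .
\end{equation}

We introduce the variable
\begin{equation}\label{Psi}
\Psi=R\,(lK_2-rpK_3).
\end{equation}
Equations (\ref{cod2}) give $R\Psi'=-\Gamma K_3$. Using $l^2-pw=\Gamma+(\rho+p)f$, Eq.~(\ref{T1}) turns into
\begin{equation}\label{T2}
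lT=-\frac{R(w-\omega^2)}{c^2r^2\Gamma}\,\Psi+\left(\frac1{c^2r}+\frac{\Gamma'}\Gamma\right)fK_3 .
\end{equation}
So $\Psi$ determines $K$, $S$ and $\eta$. Insert (\ref{Psi}) and (\ref{T2}) in the first of (\ref{cod2}) and multiply by $\sigma R/(r\Gamma)$. The result is the master equation
\begin{equation}\label{master}
(P\Psi')'+\left(\frac{w-\omega^2}{\Gamma}\right)'\Psi=0,\qquad P=\frac{\sigma f^2}{r\Gamma^2}.
\end{equation}
We write $\Xi=P\Psi'$ and
\[
\Theta=l^2-\Gamma-w=r^2p(p-1)+(1+\rho)f .
\]
The function $\Theta$ is positive, bounded and independent of $l$.

At $r_0$ the indicial exponents of (\ref{master}) are $(-1\pm l)/2$. Since $K$ is bounded there, $\Psi$ is a multiple of the solution $\Psi_\omega\sim(r-r_0)^{(l-1)/2}$, which depends smoothly on $\omega^2$. At infinity both $1/P$ and the coefficient of $\Psi$ are integrable, so $\Psi$ and $\Xi$ have finite limits.

The last of (\ref{alg}) and (\ref{T1}) give $l\eta=fK_2+\rho c^2r^2T$, that is,
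\[
l^2\eta=\frac{\Gamma-\rho(w-\omega^2)}{\Gamma}\,R\Psi+\frac{r^2p^2-l^2}{R}\,\Xi .
\]
The first numerator equals $l^2-\omega^2-\Theta-(1+\rho)(w-\omega^2)$ and is bounded, whereas $\Gamma\to\infty$. Hence
\begin{equation}\label{flux}
l^2\lim_{r\to\infty}\frac\eta r=\Xi(\infty).
\end{equation}
We shall see in Sec.~III that the left side measures the change of the boundary data. We therefore call $\omega^2$ an {\it eigenvalue} if $\Xi_\omega(\infty)=0$.

Differentiating (\ref{master}) with respect to $\omega^2$ and using Lagrange's identity, we find at an eigenvalue
\begin{equation}\label{simple}
\Psi_\omega(\infty)\,\frac{\partial\,\Xi_\omega(\infty)}{\partial\omega^2}=-\int_{r_0}^\infty W\Psi_\omega^2\,dr\neq0,\qquad W=\frac{\Gamma'}{\Gamma^2}.
\end{equation}

This is a Sturm-Liouville problem with weight $W$. Infinity is a regular endpoint carrying the natural boundary condition. At $r_0$ we have $P\sim(r-r_0)^2$ and $W\sim r-r_0$, as for a radial Laplacian at the origin. The spectrum is thus discrete. With $y=f/r^2$, the lowest eigenvalue is
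\begin{equation}\label{rayleigh}
\omega_l^2=\min\frac{\int(P\Psi'^2+VW\Psi^2)\,dr}{\int W\Psi^2\,dr},\qquad V=w+\frac{c^2\Gamma}{y}=l^2-\Theta+\Gamma\Big(\frac{c^2}{y}-1\Big).
\end{equation}

For an upper bound take $\Psi^2=\zeta^{\,l-1}$, with $\zeta=1-r_0^2/r^2$. Since $VW=l^2W+(\Theta/\Gamma)'$, integration by parts shows that the quotient equals $l^2$ plus the average of
\[
\frac{\Gamma P\Psi'}{2\Psi}-\Theta=\frac{(l-1)\,\sigma r_0^2y^2}{2\Gamma\zeta}-\Theta
\]
in the positive measure $d(\Psi^2)/\Gamma$. As $p$ decreases, (\ref{f}) and (\ref{center}) give $y\le\zeta/r_0$. Also $r_0\le1$ and $\Gamma\ge l^2-1\ge3(l-1)$. We conclude that
\begin{equation}\label{bounds}
\inf V\ \le\ \omega_l^2\ \le\ l^2+\sup\Big(\frac{\sigma y}6-\Theta\Big).
\end{equation}

\subsection{Some applications}

Put $\Omega_l=\omega_l/l$ and
\begin{equation}\label{Omegastar}
\Omega_*^2=\inf_{r>r_0}\frac{\min(1,c^2)}{y}\le1 .
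\end{equation}
We call a mode {\it slow} if $0<\omega/l<\Omega_*$. Its pattern then moves more slowly than both light and sound at every radius.

{\it Weak fields, any Lagrangian.} Uniformly in $r\ge r_0$,
\[
\sigma=2q^2+O(q^4),\quad \Theta=q^2(1+y)+O(q^4),\quad c^2=1+O(q^2/r^2),\quad f=r^2-1+2q^2\ln r+O(q^2).
\]
Hence $f-\min(1,c^2)r^2\le2q^2\ln(r/r_1)$, where $r_1$ is a fixed positive multiple of $e^{1/(2q^2)}$. The quantity $1-\min(1,c^2)/y$ can therefore be positive only for $r>r_1$. There $f\ge r^2/2$, so it is at most $4q^2r^{-2}\ln(r/r_1)$. Maximizing over $r$ gives
\begin{equation}\label{gap}
1-\Omega_*^2\le q^2/r_1^2 .
\end{equation}

Where $c^2\ge y$ we have $V\ge l^2-\Theta$. Where $c^2<y$ we write
\[
V=\frac{l^2c^2}{y}-\Theta+(\Theta+w)\Big(1-\frac{c^2}{y}\Big).
\]
In that region $r>r_1$ and $w\ge-Cq^2\ln r$, so the last term is at least $-Cq^4$. Since $y\le1/r_0$, Eq.~(\ref{bounds}) gives, for all $l\ge2$,
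\begin{equation}\label{twosided}
l^2\Omega_*^2-2q^2-Cq^4\ \le\ \omega_l^2\ \le\ l^2-q^2+Cq^4 .
\end{equation}

Let $q$ be small and $2\le k\le r_1/2$. By (\ref{gap}), $k^2(1-\Omega_*^2)\le q^2/4$. Then (\ref{twosided}) yields
\begin{equation}\label{speeds}
q^2-Cq^4\le k^2(1-\Omega_k^2)\le3q^2,\qquad k^2(1-\Omega_l^2)\le\tfrac34q^2+Cq^4\quad(l\ge2k).
\end{equation}
Thus {\it the lowest mode of angular number $k$ is slow, and every mode with $l\ge2k$ has $\omega/l>\Omega_k$.} This covers, for example, Born-Infeld theory with any fixed value of its parameter.

{\it Maxwell theory.} Here $c=1$, $\sigma=2q^2$, $p=1+q^2/r^2$ and $\Theta=q^2(p+y)$. Condition (\ref{center}) reads $q^2=r_0(1-r_0)$, so $q^2\le1/4$. We take $r_0>1/2$, for which $\rho(r_0)<0$. One finds
\[
w=-2q^2\ln\frac r{r_*},\qquad r_*=r_0\,e^{1/[2(1-r_0)]},\qquad y=1+\frac{q^2-w}{r^2}.
\]
Since $y'=2w/r^3$, we have $\Omega_*^2=(1+q^2/r_*^2)^{-1}>1-q^2/r_*^2$. The upper bound in (\ref{bounds}) gives $\Omega_l^2\le1-q^2/l^2$.

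Suppose $r_*\ge2$. Then $\Theta\le1$ and $w(y-1)\ge-1$, so $yV=l^2-\Theta+w(y-1)>0$ and $\omega_l^2>0$. Thus {\it the lowest mode is slow for every $2\le l\le r_*$.} The radius $r_*$ increases with $r_0$ and exceeds $2$ at $r_0=0.6$. A slow mode therefore exists whenever $q^2\le0.24$.

\section{Stationary spacetimes without circular symmetry}

Fix a soliton with $\rho(r_0)\ne0$, and let $0<\Omega<\Omega_*$. We look for solutions of (\ref{scalar}) of the form
\begin{equation}\label{KK}
g=-N^2(dt+a)^2+h,\qquad \xi=\partial_t ,
\end{equation}
where $N$, $a$ and $h$ live on the unit disc, with coordinate $z=|z|e^{i\varphi}$. Let $\kappa_h$ be the Gauss curvature of $h$ and let $\tau$ denote the twist of $\xi$. The standard reduction along $\xi$ gives
\begin{gather}
\sigma Na=*d\tau,\qquad *da+2\tau N^{-3}=0,\label{E0}\\
\kappa_h+3\tau^2N^{-4}+p-\sigma N^{-2}=0,\label{E1}\\
N^{-1}\Delta_hN+2\tau^2N^{-4}-2p-\sigma|a|^2=0,\label{E2}\\
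Q\equiv({\rm Hess}_hN+\sigma N\,a\otimes a)_{zz}=0.\label{E3}
\end{gather}
Here $z$ is a conformal coordinate for $h$, and $p,\sigma$ are evaluated at $\alpha^{-2}=N^{-2}-|a|^2$. The first equation implies ${\rm div}_h(\sigma Na)=0$, which is the matter equation in (\ref{scalar}).

Suppose that (\ref{E0})--(\ref{E2}) hold. Then $E=G-pg-\sigma\,dt\otimes dt$ is a trace-free tensor on the disc, and the Bianchi identity gives ${\rm div}_h(NE)=0$. Since $Q=-NE_{zz}$, this says that {\it $Q$ is holomorphic}.

The soliton has the form (\ref{KK}), with $\varphi=\vartheta$ and
\begin{equation}\label{trivial}
N^2=r^2-\Omega^2f,\quad a=-\frac{\Omega f}{N^2}d\vartheta,\quad h=\frac{dr^2}f+\frac{r^2f}{N^2}d\vartheta^2,\quad \tau=\Omega w,\quad \ln|z|=-\int_r^\infty\frac{N\,dr}{rf}.
\end{equation}

We use the first of (\ref{E0}) to express $a$ through $N$, $h$ and $d\tau$. On the soliton, the derivative of $a\mapsto\sigma a$ has eigenvalues
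\begin{equation}\label{ellip}
\sigma\qquad{\rm and}\qquad \sigma\,\frac{r^2-\Omega^2f/c^2}{r^2-\Omega^2f}.
\end{equation}
Because $\Omega<\Omega_*$, both lie between positive constants, and $\sup|Na|<1$. So $a$ is well defined near the soliton, and the second of (\ref{E0}) is an elliptic equation for $\tau$.

\subsection{The boundary value problem}

Let
\[
h_0=\frac{4|dz|^2}{(1-|z|^2)^2},\qquad x=\frac{1-|z|^2}{1+|z|^2}.
\]
Let $C^j_\delta=x^\delta C^{j,1/2}$ be the weighted H\"older spaces of the hyperbolic metric $h_0$~\cite{GL}. We also need
\[
{\cal X}=\{v\in C^2_0:\ dv\in C^1_{1/2}\},\qquad {\cal O}=\{\Phi\ {\rm holomorphic}:\ \sup x^{5/2}|\Phi|<\infty\}.
\]
Functions in $\cal X$ are $\frac12$-H\"older continuous on the closed disc. The weighted Bergman projection
\[
\Pi Q(z)=\frac3\pi\int\frac{(1-|z'|^2)^2\,Q(z')}{(1-z\bar z')^4}\,d^2z'
\]
maps functions bounded by $x^{-5/2}$ boundedly into $\cal O$, and is the identity on $\cal O$~\cite{HKZ}.

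The unknowns are $U=(s,v,\chi)\in C^2_{1/2}\times{\cal X}\times{\cal X}$, where
\begin{equation}\label{unknowns}
h=e^{2s}h_0,\qquad N=\frac{e^v}x,\qquad \tau=2q^2(\Omega+\beta\,{\rm Re}\,z^k)\ln x+\chi .
\end{equation}
The auxiliary parameter $\beta$ deforms the boundary data. It will be set to zero at the end.

Define ${\cal E}(U,\beta,\Omega)$ by five components:
\begin{itemize}
\item ${\cal E}_1$ and ${\cal E}_2$ are $e^{2s}$ times the left sides of (\ref{E1}) and (\ref{E2});
\item ${\cal E}_3=\Pi Q$;
\item ${\cal E}_4=e^{2s}\sigma N(*da+2\tau N^{-3})$;
\item ${\cal E}_5=\oint_{|z|=1}e^{-v}d\varphi-2\pi/(1-\Omega^2)$.
\end{itemize}
Up to terms of order $x^2\ln x$, and with all products taken in $h_0$,
\begin{align*}
{\cal E}_1&\simeq-\Delta_0s+e^{2s}-1,\\
{\cal E}_2&\simeq x(\Delta_0-2)(v/x)+|dv|^2+2-2e^{2s},\\
{\cal E}_4&\simeq x^{-1}{\rm div}_0(x\nabla\tau)-dv\cdot d\tau .
\end{align*}
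Note that ${\rm Hess}_0(1/x)=h_0/x$ and $x^{-1}{\rm div}_0(x\nabla\ln x)=-2x^2$. It follows that, near the soliton, $\cal E$ is a smooth map into $C^0_{1/2}\times C^0_{1/2}\times{\cal O}\times C^0_{1/2}\times\mathbb R$.

A zero of $\cal E$ is smooth in the open disc by elliptic regularity. It solves all the field equations, because $Q$ is then holomorphic and so $Q=\Pi Q=0$. The same argument applies to the linearized equations.

In (\ref{trivial}), $f/r^2-1$ and $N/r-\sqrt{1-\Omega^2}$ are $O(r^{-2}\ln r)$, and they remain so under $r\partial_r$ and $\partial_\Omega$. The soliton thus gives a smooth curve $U_\Omega$ of zeros with $\beta=0$. Along it $s$, $dv$ and $d\chi$ are $O(x^{3/2})$, together with their derivatives.

Finally we relate $\beta$ to Sec.~II. On a slice $t={\rm const}$, the form $\xi^\flat$ restricts to $-N^2a$, and the area element is $N/\alpha$ times that of $h$. Since $2\nu=d\xi^\flat(e_1,e_2)$, Eqs.~(\ref{E0}) give
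\[
\frac\nu\alpha=\frac\tau{N^2}-\frac{\langle d\ln N,d\tau\rangle_h}\sigma .
\]
With (\ref{unknowns}), it follows that $\eta/\alpha=\beta\,{\rm Re}\,z^k+O(x^{1/2})$, both for solutions and for linearized solutions. For a linearized solution of angular number $k$, Eq.~(\ref{flux}) becomes
\begin{equation}\label{beta}
k^2\,\delta\beta=\Xi(\infty).
\end{equation}
For all other angular numbers $\eta/r\to0$.

\subsection{The linearized problem}

The map $\cal E$ is equivariant under $\varphi\to-\varphi$ and $\varphi\to\varphi+2\pi/k$, where $Q\,dz^2$ transforms as a tensor. We restrict it to invariant fields, with $k\ge2$. The derivative ${\cal A}=\partial_U{\cal E}(U_\Omega,0,\Omega)$ also preserves each sector of fields proportional to $\cos l\varphi$.

\medskip
\noindent{\bf Lemma 1.} {\it $\cal A$ is Fredholm of index zero on the invariant fields, and on each sector with $l\ge2$.}
\medskip

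{\it Proof.} Keep in $\cal A$ only the terms which do not decay at the boundary. This gives an operator ${\cal A}_0$ whose components are
\begin{gather*}
(2-\Delta_0)s,\qquad x(\Delta_0-2)(v/x)-4s,\qquad (1-\Omega^2)\,\Pi\big[{\rm Hess}_0(v/x)+2x^{-2}ds\otimes dx\big]_{zz},\\
x^{-1}{\rm div}_0(x\nabla\chi)-2q^2\Omega\,dv\cdot d\ln x,\qquad -(1-\Omega^2)^{-1}\oint v\,d\varphi .
\end{gather*}
It is triangular in the order $s,v,\chi$, so we examine its three diagonal blocks.

(i) The operator $\Delta_0-2:C^2_\delta\to C^0_\delta$ is an isomorphism for $-1<\delta<2$~\cite{GL}. With $\delta=1/2$, this settles the block of $s$.

(ii) Write $v=\tilde v+{\rm Re}(j+xzj')$. Here $j$ is holomorphic, $j(0)$ is real, and ${\rm Re}\,j=v$ on the circle. By the theorems of Privalov and Hardy-Littlewood~\cite{Duren}, $j$ is $\frac12$-H\"older, and this property is equivalent to $(zj)'''\in{\cal O}$. Cauchy's estimates show that the second term of $v$ lies in $\cal X$, so $\tilde v\in C^2_{1/2}$. A computation on the powers $j=z^l$ gives
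\[
(\Delta_0-2)\,{\rm Re}(j/x+zj')=0,\qquad \big[{\rm Hess}_0\,{\rm Re}(j/x+zj')\big]_{zz}=\tfrac12(zj)''' .
\]
The second component of ${\cal A}_0$ thus determines $\tilde v$, by (i) with $\delta=-1/2$. The third and fifth then determine $j$, which has no linear term because $k\ge2$. Each step is onto, so this block is an isomorphism.

(iii) With an auxiliary angle $\psi$, the metric $x^2(h_0+d\psi^2)$ is that of the round $S^3$, and $x=0$ is a great circle. On functions independent of $\psi$,
\[
x^{-1}{\rm div}_0(x\nabla\chi)=x^2\Delta_{S^3}\chi .
\]
A bounded harmonic function extends across the circle, so the kernel consists of the constants. A right side in $C^0_{1/2}$ corresponds to an integrable source of size $O(x^{-3/2})$ on $S^3$. Its mean must vanish, since $\chi\in{\cal X}$ carries no flux into the circle.

Conversely, if the mean vanishes, the Green function gives a bounded solution. Integrating first along the circle, we bound its spherical gradient at transverse position $X$ by
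\[
C\int_{\mathbb R^2}|X-X'|^{-1}|X'|^{-3/2}\,d^2X'=C'|X|^{-1/2}.
\]
So $|d\chi|_{h_0}=O(x^{1/2})$, and interior Schauder estimates give $\chi\in{\cal X}$. This block has index zero, and it is invertible in each sector $l\ge2$.

Hence ${\cal A}_0$ has index zero. Now let ${\cal A}_\lambda={\cal A}_0+\lambda({\cal A}-{\cal A}_0)$, with $0\le\lambda\le1$. The difference ${\cal A}-{\cal A}_0$ is a differential operator, followed by $\Pi$ in the third component, whose coefficients are smaller by a factor $O(x)$ than those of ${\cal A}_0$. It is therefore bounded by an arbitrarily small multiple of $\|U\|$, plus a multiple of the $C^{2,1/2}$ norm of $U$ on a compact subdisc.

Components 1, 2 and 4 of ${\cal A}_\lambda$ have a diagonal principal part, which is elliptic by (\ref{ellip}). The estimate for ${\cal A}_0$ and interior Schauder estimates then give
\[
\|U\|\le C\big(\|{\cal A}_\lambda U\|+\sup\nolimits_{D'}|U|\big)
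\]
for some compact subdisc $D'$. Every ${\cal A}_\lambda$ thus has a finite-dimensional kernel and closed range, and the index does not depend on $\lambda$. $\Box$

\medskip
\noindent{\bf Lemma 2.} {\it A solution $(\delta U,\delta\beta)$ of the linearized problem in a sector $l\ge2$ vanishes if its $\Psi$ vanishes. In the sector $l=0$, $\cal A$ is injective.}
\medskip

{\it Proof.} In both cases $K$, $S$ and $\eta$ vanish to first order. For $l\ge2$ this holds because $\Psi$ determines them. For $l=0$, the reflection symmetry leaves only $K_3$, $S_2$ and $\eta$. The Codazzi equation $(fK_3)'=0$ and regularity give $K_3=0$. By (\ref{Seta}), $S$ is then a Killing vector $\mu\,\partial_\vartheta$ of the slice, and $\eta=\mu rp$. Since $\eta/r\to0$, we get $\mu=0$.

Let $\hat g$ be the metric of the slices. To first order, (\ref{transport}) now gives
\begin{equation}\label{rigid}
D^2\alpha=p\alpha\,\hat g,\qquad Y=\Omega JD\alpha,\qquad |D\alpha|^2-f(\alpha)={\rm const}.
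\end{equation}
We claim that $\delta g={\cal L}_Xg$ away from the center, for a $t$-independent vector field $X$ tangent to the slices and lying in the same sector. Choose $X^r=\delta\alpha$, so that $\delta g-{\cal L}_Xg$ does not change $\alpha$.

For $l\ge2$, choose $X^\vartheta$ so that it does not change $\hat g_{\vartheta\vartheta}$ either. The third of (\ref{rigid}) shows that it does not change $\hat g^{rr}$. The trace of the first gives $\partial_\vartheta\,\delta\hat g^{r\vartheta}=0$, so $\delta\hat g^{r\vartheta}=0$. The second gives $\delta Y=0$. This proves the claim for $l\ge2$.

For $l=0$, take $X^\vartheta=0$. By (\ref{rigid}), the remainder is tangent at $(m,\lambda)=(0,1)$ to the family
\[
-\alpha^2dt^2+\frac{d\alpha^2}{f+m}+(f+m)(\lambda\,d\vartheta+\Omega\,dt)^2 .
\]
The length of the boundary in the metric $h/N^2$ is $2\pi\lambda/(1-\Omega^2)$, and $X^r=O(r)$ does not affect it. So ${\cal E}_5$ forces $\delta\lambda=0$. Regularity at the center requires $\lambda\alpha p=1$ and $f(\alpha)+m=0$ there. As $(\alpha p)'=-\rho(r_0)\ne0$, this gives $\delta m=0$. The claim follows.

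Since $\delta h=2\,\delta s\,h$, the field $X$ is conformal for $h$, and $\delta s=\frac12{\rm div}_hX$. For $l\ge2$, it is the real part of $(c_1z^{1+l}+c_2z^{1-l})\partial_z$. Boundedness of $\delta s$ at the center gives $c_2=0$, and boundedness at the boundary gives $c_1=0$. For $l=0$ only $c_1z\partial_z$ occurs, and again $c_1=0$. Hence $\delta g=0$, and so $\delta U=0$ and $\delta\beta=0$. $\Box$

\medskip
Consider now the sector $l=k$, with $\delta\beta$ included among the unknowns. By Lemma 1 the index is one, so there is a nonzero solution. By Lemma 2 the map to $\Psi$ is injective, and $\Psi$ is a multiple of $\Psi_{k\Omega}$. The solutions therefore form exactly one line. By (\ref{beta}), they have $\delta\beta=0$ precisely when $(k\Omega)^2$ is an eigenvalue.

Since $k\ge2$ is arbitrary here, {\it $\cal A$ has a kernel in the sector $l\ge2$ if and only if $(l\Omega)^2$ is an eigenvalue of (\ref{master}).}

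\subsection{The nonlinear solutions}

Suppose the soliton has a slow mode of angular number $l$, and put $\Omega_0=\omega/l$. The kernel of $\cal A$ on $l$-fold symmetric fields is finite dimensional. So there is a largest multiple $k$ of $l$ for which $(k\Omega_0)^2$ is an eigenvalue at angular number $k$. We work with $k$-fold symmetric fields.

The operator $\partial_{(U,\beta)}{\cal E}$ at $(U_{\Omega_0},0,\Omega_0)$ has index one. Each Fourier component of an element of its kernel is again in the kernel. The sector $0$ contributes nothing by Lemma 2, and the sectors $2k,3k,\dots$ contribute nothing by the choice of $k$. The kernel is thus the line in the sector $k$, and the operator is onto.

Choose a continuous linear functional which does not vanish on this line, and let $\epsilon$ be its value on $(U-U_\Omega,\beta)$. By the implicit function theorem, the nearby zeros of $\cal E$ form a smooth surface with coordinates $(\epsilon,\Omega)$. The curve $\epsilon=0$ consists of the soliton, so
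\[
\beta=\epsilon\,\hat\beta(\epsilon,\Omega)
\]
with $\hat\beta$ smooth.

At $\epsilon=0$, the derivative $\partial_\epsilon(U,\beta)$ spans the kernel at $\Omega$, which is still the line in the sector $k$. Its master variable is $\mu(\Omega)\Psi_{k\Omega}$, with $\mu$ continuous and nonzero. By (\ref{beta}),
\[
\hat\beta(0,\Omega)=k^{-2}\mu(\Omega)\,\Xi_{k\Omega}(\infty).
\]
By (\ref{simple}), this function has a simple zero at $\Omega_0$. A second use of the implicit function theorem solves $\hat\beta=0$ for $\Omega=\Omega(\epsilon)$, with $\Omega(0)=\Omega_0$. We have proved the following result, which does not require $q$ to be small.

\medskip
\noindent{\bf Proposition.} {\it Let a soliton with $\rho(r_0)\neq0$ have a slow mode of angular number $l\ge2$. Then a smooth curve of solutions (\ref{KK}), (\ref{unknowns}) with $\beta=0$ passes through it. Its tangent is a nonzero mode with the same pattern speed, whose angular number $k$ is the largest multiple of $l$ admitting such a mode.}

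\section{Some properties of the new spacetimes}

We now show that the solutions of the Proposition satisfy (a)--(c).

\subsection{Regularity and behavior at infinity}

The metric is smooth, and $t$ is a time function because $|Na|<1$. Along a geodesic, $g(\xi,\dot\gamma)$ and $g(\dot\gamma,\dot\gamma)$ are constant. Since $N$ is bounded below, the projection to the disc has bounded speed in the complete metric $h$. In a finite affine interval it stays in a compact set, on which $\dot t$ is also bounded. This proves (a).

The metric $h/N^2$ and the form $a$ extend continuously to the closed disc. On the boundary circle define $d\vartheta=(1-\Omega^2)e^{-v}d\varphi$. This angle has period $2\pi$ because ${\cal E}_5=0$. With $\beta=0$, Eqs.~(\ref{E0}) and (\ref{unknowns}) give there
\[
\frac h{N^2}=\frac{d\vartheta^2}{(1-\Omega^2)^2},\qquad a=-\frac{\Omega\,d\vartheta}{1-\Omega^2},\qquad \frac{N^2}{\alpha^2}=1-\Omega^2 .
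\]
Hence $g/\alpha^2$ induces $-dt^2+d\theta^2$, with $\theta=\vartheta+\Omega t$. In these coordinates $\xi=\partial_t+\Omega\partial_\theta$. This proves (b). By (\ref{fluid}), the curvature approaches that of anti-de Sitter space at the rate $\alpha^{-2}$, as it does for the soliton.

\subsection{Killing vectors}

The Einstein tensor determines $u$ up to sign, and it determines $\rho$ and hence $\alpha$. Every Killing vector of the metric therefore annihilates both $\alpha$ and
\[
I=K(D\alpha,JD\alpha)=\epsilon\,fK_3(r)\cos k\varphi+O(\epsilon^2).
\]
Here $K_3=-R\Psi'/\Gamma$ is nonzero for $r$ slightly above $r_0$. For small $\epsilon\neq0$ we thus have $d\alpha\wedge dI\ne0$ on an open set. On that set any Killing vector is parallel to $\xi$. Killing's equation makes it a constant multiple of $\xi$ there, and hence everywhere.

The vector $\xi$ is timelike by construction. Its twist at the center is close to $\Omega_0r_0\ne0$. This proves (c). In particular, the new spacetimes cannot be obtained from (\ref{static}) by a boost or any other local change of coordinates.

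On a fixed level curve of $\alpha$ near the center, $I$ changes sign exactly $2k$ times when $\epsilon\neq0$ is small. So different $k$ give nonisometric spacetimes.

For weak fields, $\rho(r_0)$ is close to $-1$. By (\ref{speeds}), the lowest mode is slow for each $2\le k\le r_1/2$, and no higher multiple of $k$ has a mode with the same pattern speed. The Proposition gives one branch for each such $k$, and (\ref{speeds}) gives (d). For Maxwell theory, we apply it to the slow mode with $l=2$ found in Sec.~II B. This completes the proof of the Theorem.

\medskip
The slow modes have a simple interpretation, which is not used in the proof. As $q\to0$ their frequencies tend to $\omega=k$, those of the boundary gravitons of AdS$_3$~\cite{BH}. The magnetic field lowers their pattern speed by an amount of order $q^2/k^2$, while it lowers the limit $\Omega_*$ by at most an exponentially small amount.

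The construction is local in the amplitude $\epsilon$, and it does not cover Lagrangians without a Maxwell limit, such as $|F|^{3/4}$. We have not studied the stability of the new solutions, nor derived the subleading terms at infinity that determine their mass and angular momentum.

\end{document}
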